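\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\raggedbottom
\title[Exact numerical ranges of compressed shifts]{The exact numerical range of compressions of the shift on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

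\begin{abstract}
Bickel and Gorkin found the closure of the numerical range of the compressed shift $S^1_\Theta$ for rational inner functions $\Theta$ on the bidisk. We determine the numerical range itself, boundary points included, for every inner function on every polydisk, and we characterize when it is closed and when it is open. This settles a conjecture of Bickel, Quertermous and Trachana: its assertion about closed numerical ranges is true, and its assertion about open ones fails in every degree $m\ge2$. The failure is limited. Unless $\Theta$ splits as a product, at most $\lceil (m-1)^2/2\rceil$ supporting lines meet the numerical range.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{One-variable setting}
The numerical range $\W(T)=\{\langle Tf,f\rangle:\|f\|=1\}$ of a bounded operator is convex, but in infinite dimensions it may contain some of its boundary points and omit others. For an inner function $\theta$ on $\D$, let $S_\theta$ be the compression of $M_z$ to $\K_\theta=H^2(\D)\ominus\theta H^2(\D)$.

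If $B$ is a Blaschke product of degree $m$, then $\W(S_B)$ is compact. Gau and Wu \cite{GW} and Mirman \cite{M} showed that it has the Poncelet property: for every $\alpha\in\T$, it is inscribed in the polygon whose $m+1$ vertices solve $zB(z)=\alpha$. Chalendar, Gorkin and Partington \cite{CGP} obtained a corresponding description of $\Clos\W(S_\theta)$ for arbitrary inner $\theta$; see also \cite{BT}.

\subsection{Several-variable setting}
Let $d\ge2$ and write points of $\D^d$ as $(z,w)$, with $z\in\D$ and $w\in\D^{d-1}$. Throughout, $\Theta$ is an inner function on $\D^d$ that depends on $z$. Choose any decomposition
\begin{equation}\label{eq:dec}
\K_\Theta:=H^2(\D^d)\ominus\Theta H^2(\D^d)=\Sc_1\oplus\Sc_2
\end{equation}
in which $\Sc_1$ is invariant under multiplication by $z$, and $\Sc_2$ under multiplication by each coordinate of $w$. Such decompositions always exist (Lemma \ref{lem:dec}); for $d=2$ they go back to \cite{BSV}. We study
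\[ S^1_\Theta:=P_{\Sc_2}M_z|_{\Sc_2}. \]

Bickel and Gorkin \cite{BG} introduced this operator for rational $\Theta$ on $\D^2$ and showed that it is unitarily equivalent to a matrix-valued Toeplitz operator. Using \cite{BS}, they deduced that $\Clos\W(S^1_\Theta)$ is the closed convex hull of the numerical ranges attached to the slices $\Theta_\tau=\Theta(\cdot,\tau)$, $\tau\in\T$, with finitely many $\tau$ omitted \cite[Corollary 3.4, Theorem 3.5]{BG}. They also proved that the numerical radius is $1$ exactly when $\Theta$ has a singularity on $\T^2$ \cite[Theorem 3.7]{BG}. These results leave open the question
\begin{center}``Which boundary points belong to $\W(S^1_\Theta)$?''\end{center}

For a scalar Toeplitz operator with nonconstant symbol, Klein \cite{K} showed that the numerical range is relatively open. Bickel, Quertermous and Trachana \cite[Question 3]{BQT} recently took up the question for rational $\Theta$ on $\D^2$. They conjectured that $\W(S^1_\Theta)$ is closed if $\Theta$ is a product of one-variable finite Blaschke products, and open otherwise. They established this in degree $(1,n)$. In general degree, they proved closedness for products for at least one decomposition \eqref{eq:dec}, and openness when no line meets the numerical ranges of all the slices.

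\subsection{Outline and Main Results}
We need some notation. An \emph{arc} is a set $I=\{e^{is}:|s-t|<\beta\}$ with $0<\beta<\pi$. Its endpoints are $\zeta_1=e^{i(t-\beta)}$ and $\zeta_2=e^{i(t+\beta)}$. Put
\[ \ell_I(z)=\cos\beta-\re(e^{-it}z),\qquad L_I=\{\ell_I=0\},\qquad H_I=\{\ell_I\ge0\}. \]
Thus $L_I$ is the line through the endpoints, and $\T\setminus H_I=I$. For $\theta$ inner on $\D$, let $V_\theta(I)$ be the increase of the argument of $z\theta(z)$ along $I$. We set $V_\theta(I)=\infty$ if $\theta$ does not continue analytically across $I$.

For $\tau\in\T^{d-1}$, let $D_j(\tau)\in[1,\infty]$ be the modulus of the angular derivative of $z\Theta_\tau(z)$ at $\zeta_j$, and let $\sigma$ denote normalized Lebesgue measure. We call $I$
\begin{itemize}
\item \emph{admissible} if $V_{\Theta_\tau}(I)\le2\pi$ for a.e.\ $\tau$;
\item a \emph{contact arc} if $V_{\Theta_\tau}(I)=2\pi$ for a.e.\ $\tau$ and
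\begin{equation}\label{eq:szego}
\int_{\T^{d-1}}|c|^2(D_1+D_2)\,d\sigma<\infty\quad\text{for some nonzero }c\in H^2(\D^{d-1}).
\end{equation}
\end{itemize}
On the bidisk, \eqref{eq:szego} just says that $\log(D_1+D_2)\in L^1(\T)$. For a contact arc, let $\Lambda_I\subset L_I$ be the relative interior of the convex hull of the essential range of
\[ \lambda_I(\tau)=\frac{D_1(\tau)\zeta_1+D_2(\tau)\zeta_2}{D_1(\tau)+D_2(\tau)}. \]
It is a point or an open segment. After preliminaries in Section \ref{sec:prelim}, we prove the main result in Section \ref{sec:main}.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For every inner $\Theta$ and every decomposition \eqref{eq:dec},
\[ \W(S^1_\Theta)=\Int\Big(\overline\D\cap\bigcap_{I\text{ admissible}}H_I\Big)\ \cup\bigcup_{I\text{ contact}}\Lambda_I . \]
In particular, $\W(S^1_\Theta)$ does not depend on the decomposition, and it is open if and only if there is no contact arc.}
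\medskip

Theorem \ref{thm:radius} extends the numerical radius theorem of \cite{BG} to the same generality.

In Section \ref{sec:open} we say that $\Theta$ has \emph{degree $m$} if almost every slice is a Blaschke product of degree $m$. Every rational inner function has finite degree. For functions of finite degree, Theorem \ref{thm:finite} reduces contact to an algebraic condition on the denominator. We then prove the first half of the conjecture, together with its converse, without assuming rationality.

\medskip\noindent
{\bf Theorem \ref{thm:closed}.} {\it $\W(S^1_\Theta)$ is closed if and only if $\Theta(z,w)=B(z)\psi(w)$, with $B$ a finite Blaschke product and $\psi$ inner.}
\medskip

We say that such a $\Theta$ \emph{splits}. Section \ref{sec:ex} disproves the second half of the conjecture. For instance, if
\begin{equation}\label{eq:example}
\Theta(z,w)=\frac{4z^2w+1+z+z^2}{4+(1+z+z^2)w},
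\end{equation}
then the boundary points contained in $\W(S^1_\Theta)$ are exactly the points $-\frac12+iy$ with $|y|<\frac1{2\sqrt{15}}$.

Section \ref{sec:count} measures how badly openness can fail. Let $N(m)$ be the supremum of the number of contact arcs over all nonsplit inner functions of degree $m$, on all polydisks.

\medskip\noindent
{\bf Theorem \ref{thm:count}.} {\it We have $N(m)\le\lceil(m-1)^2/2\rceil$, with equality for $m\le4$. Moreover, $N(m)\ge m-1$ and $N(m)\ge\frac32m\log_2m-O(m)$.}
\medskip

We do not determine $N(m)$ for $m\ge5$.

\section{Inner Functions \& Model Spaces}\label{sec:prelim}

For $f=\sum f_k(w)z^k\in H^2(\D^d)$, the slice $f_\tau=\sum f_k(\tau)z^k$ lies in $H^2(\D)$ for a.e.\ $\tau$. A nonzero function in $H^2(\D^{d-1})$ has nonzero boundary values a.e.\ \cite[Chapter 3]{R}. Hence $f\ne0$ implies $f_\tau\neq0$ a.e., and almost every $\Theta_\tau$ is a nonconstant inner function. For $d=2$, the next lemma is known; see \cite{BSV,B}.

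\begin{lemma}\label{lem:dec}
Decompositions \eqref{eq:dec} exist. Each of them has the following properties.
\begin{itemize}
\item[a.] $c\,M_z^{*k}\Theta\in\Sc_2$ for all $k\ge1$ and $c\in H^2(\D^{d-1})$.
\item[b.] If $f\in\Sc_2$, then $f_\tau\in\K_{\Theta_\tau}$ for a.e.\ $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the closed span of the functions $cM_z^{*k}\Theta=M_z^{*k}(c\Theta)$ in (a). It is invariant under the coordinates of $w$. It lies in $\K_\Theta$, because $\langle c\Theta,z^k\Theta g\rangle=\langle c,z^kg\rangle=0$ for $g\in H^2(\D^d)$. Furthermore,
\[ \K_\Theta\ominus\mathcal M=\{g\in H^2(\D^d): z^kg\perp\Theta H^2(\D^d)\text{ for all }k\ge0\}, \]
which is the largest $z$-invariant subspace of $\K_\Theta$. This gives existence and (a).

If $f\in\Sc_2$, then $w^\nu f\perp z^kw^{\nu'}\Theta$ for all $k\ge0$ and all multi-indices $\nu,\nu'$. So every Fourier coefficient of $\tau\mapsto\langle f_\tau,z^k\Theta_\tau\rangle$ vanishes, which gives (b).
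\end{proof}

Now let $\theta$ be a nonconstant inner function on $\D$ and put $F=z\theta$. We use the following standard facts; see \cite{C}, \cite[Chapter 9]{CMR} and \cite[Chapter VI]{S}. The functions $M_z^{*k}\theta$, $k\ge1$, span a dense subspace of $\K_\theta$. For $a\in\D$ set
\[ h_a=\frac{\theta-\theta(a)}{z-a}=\sum_{k\ge1}a^{k-1}M_z^{*k}\theta . \]
At $\zeta\in\T$ we have $|F'(\zeta)|=1+|\theta'(\zeta)|$. If this angular derivative is finite, then $h_\zeta\in\K_\theta$ and
\begin{equation}\label{eq:julia}
h_{s\zeta}\to h_\zeta\ \text{ in }H^2\text{ as }s\uparrow1,\qquad \|h_{s\zeta}\|^2=\frac{1-|\theta(s\zeta)|^2}{1-s^2}\le4|F'(\zeta)|.
\end{equation}
The inequality follows from Julia's lemma.

For $\alpha\in\T$, the Clark measure $\mu_\alpha$ is defined by $\frac{\alpha+F}{\alpha-F}=\int\frac{\zeta+z}{\zeta-z}\,d\mu_\alpha(\zeta)$. It has an atom at $\zeta$ exactly when $F$ has nontangential limit $\alpha$ and finite angular derivative there. The mass is then $1/|F'(\zeta)|$. Clark's theorem gives a unitary $J_\alpha:\K_F\to L^2(\mu_\alpha)$ with
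\[ (J_\alpha^{-1}g)(z)=(1-\bar\alpha F(z))\int\frac{g(\zeta)}{1-\bar\zeta z}\,d\mu_\alpha(\zeta). \]
Since $\K_F=\C\oplus z\K_\theta$, this formula shows that $J_\alpha(zf)=\zeta J_\alpha f$ for $f\in\K_\theta$, and that
\begin{equation}\label{eq:clark}
J_\alpha\K_\theta=\Big\{g:\int\zeta g\,d\mu_\alpha=0\Big\},\qquad \int_\T\ell_I|f|^2d\sigma=\int\ell_I|J_\alpha f|^2d\mu_\alpha\quad(f\in\K_\theta).
\end{equation}

The following lemma is a form of the Poncelet-type results in \cite{GW,M,CGP,BT}. We include a proof because we need the exact case of equality.

\begin{lemma}\label{lem:one}
Let $I$ be an arc and put $D_j=|F'(\zeta_j)|$.
\begin{itemize}
\item[a.] $\W(S_\theta)\subseteq H_I$ if and only if $V_\theta(I)\le2\pi$.
\item[b.] Suppose $V_\theta(I)\le2\pi$. Some nonzero $f\in\K_\theta$ satisfies $\int\ell_I|f|^2d\sigma=0$ if and only if $V_\theta(I)=2\pi$ and $D_1,D_2<\infty$. These $f$ are then the multiples of $e=\zeta_1h_{\zeta_1}-\zeta_2h_{\zeta_2}$, and
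\[ |e(0)|=|\zeta_1-\zeta_2|,\qquad\|e\|^2=D_1+D_2,\qquad\langle ze,e\rangle=D_1\zeta_1+D_2\zeta_2. \]
\end{itemize}
\end{lemma}

\begin{proof}
For a unit vector $f$ we have $\ell_I(\langle S_\theta f,f\rangle)=\int\ell_I|f|^2d\sigma$. If $V_\theta(I)\le2\pi$, then $F$ omits some value $\alpha\in\T$ on $I$. Hence $\mu_\alpha(I)=0$, and \eqref{eq:clark} gives $\W(S_\theta)\subseteq H_I$.

Conversely, assume this inclusion. If $\dim L^2(\mu_\alpha|_I)\ge2$, then some nonzero $g\in J_\alpha\K_\theta$ is supported in $I$, where $\ell_I<0$. This is impossible, so each $\mu_\alpha|_I$ is zero or a single atom. Thus $(\alpha+F)/(\alpha-F)$ continues meromorphically across $I$, and so $F$ continues analytically. Each $\zeta\in I$ is an atom of $\mu_{F(\zeta)}$. Therefore $F$ is injective on $I$, and $V_\theta(I)\le2\pi$.

For (b), let $\alpha$ be any value omitted on $I$. By \eqref{eq:clark}, the vectors in question correspond to the $g$ that are supported on $\{\zeta_1,\zeta_2\}$ and satisfy $\int\zeta g\,d\mu_\alpha=0$. A nonzero such $g$ exists exactly when both endpoints are atoms of $\mu_\alpha$. In that case $D_1,D_2<\infty$, and $\alpha=F(\zeta_1)$ is the only omitted value, so $V_\theta(I)=2\pi$. Conversely, if $V_\theta(I)=2\pi$, then $F\to\alpha$ at both ends of $I$. By Lindel\"of's theorem, both nontangential limits equal $\alpha$. If also $D_1,D_2<\infty$, both endpoints are atoms.

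The solutions are then the multiples of $g=\alpha(\bar\zeta_1D_1\mathbf 1_{\{\zeta_1\}}-\bar\zeta_2D_2\mathbf 1_{\{\zeta_2\}})$, and
\[ J_\alpha^{-1}g=\frac{F-\alpha}{z-\zeta_1}-\frac{F-\alpha}{z-\zeta_2}=(\theta+\zeta_1h_{\zeta_1})-(\theta+\zeta_2h_{\zeta_2})=e. \]
The first formula follows by setting $z=0$, and the other two by computing in $L^2(\mu_\alpha)$.
\end{proof}

\section{The Numerical Range of $S^1_\Theta$}\label{sec:main}

From now on we write $\W=\W(S^1_\Theta)$. For a unit vector $f\in\Sc_2$ we have $\langle S^1_\Theta f,f\rangle=\int_{\T^d}z|f|^2d\sigma$. Hence $\W$ is a nonempty convex subset of the open disk $\D$.

\begin{theorem}\label{thm:main}
For every inner $\Theta$ and every decomposition \eqref{eq:dec}, the following hold.
\begin{itemize}
\item[a.] $\Clos\W$ is the smallest closed convex set that contains $\W(S_{\Theta_\tau})$ for a.e.\ $\tau$. Moreover, $\W\subseteq H_I$ if and only if $I$ is admissible, and
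\[ \Clos\W=\overline\D\cap\bigcap_{I\text{ admissible}}H_I. \]
\item[b.] Let $I$ be admissible. Then $\W\cap L_I=\Lambda_I$ if $I$ is a contact arc, and $\W\cap L_I=\emptyset$ otherwise.
\item[c.] $\W$ is the union of $\Int\Clos\W$ and the sets $\Lambda_I$ over all contact arcs $I$.
\end{itemize}
In particular, $\W$ does not depend on the decomposition, and it is open if and only if there is no contact arc.
\end{theorem}

\begin{proof}
(a) Let $\ell$ be a real affine function on $\C$. For $f\in\Sc_2$ put $u_f(\tau)=\int_\T\ell|f_\tau|^2d\sigma$. Then $\ell\ge0$ on $\W$ if and only if $\int u_f\,d\sigma\ge0$ for all $f\in\Sc_2$. By Lemma \ref{lem:dec}(b), this holds if $\ell\ge0$ on $\W(S_{\Theta_\tau})$ for a.e.\ $\tau$.

Conversely, suppose $\ell\ge0$ on $\W$. Replacing $f$ by $g(w)f$ gives $\int|g|^2u_f\,d\sigma\ge0$ for every polynomial $g$. Translates of Fej\'er kernels have the form $|g|^2$, so $u_f\ge0$ a.e. Apply this to the countably many finite combinations of the $M_z^{*k}\Theta$, $k\ge1$, with coefficients in $\mathbb Q+i\mathbb Q$. Their slices are dense in $\K_{\Theta_\tau}$, so $\ell\ge0$ on $\W(S_{\Theta_\tau})$ for a.e.\ $\tau$.

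Every closed convex set is a countable intersection of closed half-planes, which proves the first assertion. Lemma \ref{lem:one}(a) gives the second. A closed half-plane containing $\W$ either contains $\overline\D$ or equals some $H_I$, which gives the formula.

(b) Take $\ell=\ell_I$. Suppose that $f\in\Sc_2$ is a unit vector with $\langle S^1_\Theta f,f\rangle\in L_I$. Then $u_f\ge0$ has integral zero, so $u_f=0$ a.e. Also $f_\tau\ne0$ a.e. Lemma \ref{lem:one}(b) therefore applies to almost every slice. It gives $V_{\Theta_\tau}(I)=2\pi$ and $f_\tau=b(\tau)e_\tau$, where $b(\tau)$ is a scalar and $e_\tau$ is the vector $e$ for $\Theta_\tau$. The function $c=f(0,\cdot)/|\zeta_1-\zeta_2|$ belongs to $H^2(\D^{d-1})$, and $|c|=|b|$ a.e. Consequently
\begin{equation}\label{eq:avg}
\|f\|^2=\int|c|^2(D_1+D_2)\,d\sigma,\qquad \langle S^1_\Theta f,f\rangle=\int\lambda_I\,|c|^2(D_1+D_2)\,d\sigma .
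\end{equation}
So $I$ is a contact arc. The density in \eqref{eq:avg} is positive a.e., and hence $\langle S^1_\Theta f,f\rangle\in\Lambda_I$.

Conversely, let $I$ be a contact arc and choose $c$ as in \eqref{eq:szego}. By Lemma \ref{lem:dec}(a), for $0<s<1$ the function
\[ f^{(s)}(z,w)=c(w)\left(\zeta_1\frac{\Theta(z,w)-\Theta(s\zeta_1,w)}{z-s\zeta_1}-\zeta_2\frac{\Theta(z,w)-\Theta(s\zeta_2,w)}{z-s\zeta_2}\right) \]
lies in $\Sc_2$. By \eqref{eq:julia}, its slices converge in $H^2(\D)$ to $c(\tau)e_\tau$ as $s\uparrow1$, and their squared norms are at most $8|c|^2(D_1+D_2)$. By dominated convergence, $f^{(s)}$ converges in norm to some $f\in\Sc_2$ with $f_\tau=c(\tau)e_\tau$.

The finite measure $d\nu=|c|^2(D_1+D_2)\,d\sigma$ has the same null sets as $\sigma$. Testing on $g(w)f$ shows that
\[ \frac{\int\lambda_I|g|^2d\nu}{\int|g|^2d\nu}\in\W\cap L_I \]
for every nonzero polynomial $g$. Trigonometric polynomials are dense in $L^2(\nu)$, and each has the same modulus on $\T^{d-1}$ as an analytic polynomial. So these quotients come arbitrarily close to every point in the essential range of $\lambda_I$. Since $\W\cap L_I$ is convex, it contains $\Lambda_I$.

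(c) A convex planar set contains the interior of its closure. Any other point of $\W$ lies on a supporting line. That line meets $\D$, so it is $L_I$ for an admissible $I$, and (b) applies.
\end{proof}

We can also identify the points of $\Clos\W$ on the unit circle.

\begin{theorem}\label{thm:radius}
A point $\zeta\in\T$ lies outside $\Clos\W$ if and only if $\Theta$ extends to a bounded holomorphic function on $(\D\cup U)\times\D^{d-1}$ for some disk $U$ centered at $\zeta$. Hence the numerical radius of $S^1_\Theta$ is less than $1$ if and only if $\Theta$ extends to a bounded holomorphic function on $\{|z|<R\}\times\D^{d-1}$ for some $R>1$.
\end{theorem}

\begin{proof}
Expand $\Theta$ in powers of $z-a$, with $a\in\D$ close to $\zeta$. The coefficients lie in $H^\infty(\D^{d-1})$, and their norms can be computed on $\T^{d-1}$. By Cauchy's estimates, an extension as in the statement exists if and only if almost all slices extend to one disk about $\zeta$ with one bound. If they do, then short arcs about $\zeta$ are admissible, so $\zeta\notin\Clos\W$.

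Conversely, if $\zeta\notin\Clos\W$, then $\zeta$ lies in an admissible arc $I$. Choose $\eta>0$ and a disk $U$ about $\zeta$ such that $\ell_I(1/\bar a)\le-\eta$ for $a\in U$. For almost every slice $\theta$, the point $1/\bar a$ has distance at least $\eta$ from $\W(S_\theta)$. So $\|(a^{-1}-S_\theta^*)^{-1}\|\le1/\eta$. The identity
\[ \theta(a)=\theta(0)+\big[(a^{-1}-S_\theta^*)^{-1}M_z^*\theta\big](0), \]
valid for $0<|a|<1$, now extends $\theta$ to $U$ with bound $1+1/\eta$. The last assertion follows from the compactness of $\T$.
\end{proof}

\section{Open and Closed Numerical Ranges}\label{sec:open}

We first show that functions of finite degree have holomorphic denominators. If $\Theta$ is a rational inner function on $\D^2$ with reduced denominator $P$, the function $p$ below is $P(z,w)/P(0,w)$.

\begin{lemma}\label{lem:den}
Suppose that $\Theta_\tau$ is a finite Blaschke product for all $\tau$ in a set of positive measure. Then $\Theta$ has finite degree $m$, and there is a function
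\[ p(z,w)=1+p_1(w)z+\dots+p_m(w)z^m,\qquad p_j\in H^\infty(\D^{d-1}), \]
with no zeros in $\overline\D\times\D^{d-1}$, such that $p(\cdot,\tau)$ is the reduced denominator of $\Theta_\tau$ for a.e.\ $\tau$. Moreover, $\Theta$ splits if and only if $p$ is independent of $w$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum\theta_k(w)z^k$ and form the Hankel matrix $[\theta_{i+j-1}]_{i,j\ge1}$. We use Kronecker's theorem \cite[Chapter XV]{G}. A scalar Hankel matrix of this form has finite rank $m$ exactly when the power series is rational of degree $m$. In that case the leading $m\times m$ minor $\Delta$ is nonzero, and the coefficients of the reduced denominator $1+p_1z+\dots+p_mz^m$ are the unique solution of
\[ \theta_{k+m}+p_1\theta_{k+m-1}+\dots+p_m\theta_k=0,\qquad 1\le k\le m. \]

Each minor of our matrix belongs to $H^\infty(\D^{d-1})$, so it vanishes identically or is nonzero a.e.\ on $\T^{d-1}$. Hence there is a finite $m$ such that the rank is $m$ for a.e.\ $\tau$ and at most $m$ for every $w$. In particular, $\Delta\not\equiv0$.

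Where $\Delta(w)\ne0$, Cramer's rule defines holomorphic functions $p_j(w)$, and $p(\cdot,w)$ is the reduced denominator of a bounded function on $\D$. So it has no zeros in $\overline\D$. It follows that $|p_j|\le\binom mj$ and $|p(z,w)|\ge(1-|z|)^m$ for $z\in\D$. By Riemann's extension theorem, the $p_j$ extend to $\D^{d-1}$ with the same bounds. Hurwitz's theorem then shows that $p(\zeta,\cdot)$ has no zeros for $\zeta\in\T$ either. The linear equations persist on $\T^{d-1}$, which identifies $p(\cdot,\tau)$.

If $p$ is independent of $w$, almost all slices are unimodular multiples of one Blaschke product $B$. Then $\Theta=B\psi$, with $\psi=\Theta(a,\cdot)/B(a)$ for any $a\in\D$ such that $B(a)\ne0$. The converse is clear.
\end{proof}

Define the degree $m$ Blaschke products
\[ B_w(z)=z^m\,\overline{p(1/\bar z,w)}\big/p(z,w),\qquad w\in\D^{d-1}. \]
Call $I$ a \emph{Poncelet arc} if $V_{B_0}(I)=2\pi$. Equivalently, its endpoints are consecutive solutions of an equation $zB_0(z)=\alpha$. Each point of $\T$ is the midpoint of exactly one Poncelet arc.

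\begin{theorem}\label{thm:finite}
Suppose that $\Theta$ has finite degree. For an arc $I$, the following are equivalent.
\begin{itemize}
\item[a.] $I$ is a contact arc.
\item[b.] $V_{\Theta_\tau}(I)=2\pi$ for a.e.\ $\tau$.
\item[c.] $I$ is a Poncelet arc and $p(\zeta_1,w)/p(\zeta_2,w)$ is independent of $w$.
\end{itemize}
Thus $\W$ is open if and only if no arc satisfies (c).
\end{theorem}

\begin{proof}
For $\zeta\in\T$,
\begin{equation}\label{eq:der}
|(zB_w)'(\zeta)|=m+1-2\re\frac{\zeta\,\partial_zp(\zeta,w)}{p(\zeta,w)}
\end{equation}
is a positive pluriharmonic function of $w$. At $\zeta=\zeta_j$ its radial limits are $D_j(\tau)$ a.e. By Fatou's lemma, $D_j$ is integrable. So \eqref{eq:szego} holds with $c=1$, and (a) is equivalent to (b).

Take the branch of $\log p$ that vanishes at $z=0$. Integrating \eqref{eq:der} along $I$ gives
\[ V_{B_w}(I)=(m+1)|I|-2\im\big(\log p(\zeta_2,w)-\log p(\zeta_1,w)\big). \]
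This is a bounded pluriharmonic function with radial limits $V_{\Theta_\tau}(I)$ a.e. Hence (b) holds exactly when it is identically $2\pi$. A holomorphic function with constant imaginary part is constant, so this is equivalent to (c).
\end{proof}

Condition (c) says that, for each $w$, the function $p(\cdot,w)/p(\cdot,0)$ takes equal values at the two endpoints. Since $p(\cdot,w)$ has degree at most $m$ and $p(0,w)=1$, we also have:
\begin{equation}\label{eq:rigid}
\text{if $p(\cdot,w)/p(\cdot,0)$ takes one value at $m+1$ points, then $p(\cdot,w)=p(\cdot,0)$.}
\end{equation}

\begin{theorem}\label{thm:closed}
For every inner $\Theta$ and every decomposition \eqref{eq:dec}, the following are equivalent.
\begin{itemize}
\item[a.] $\W$ is closed.
\item[b.] $\Theta$ has finite degree $m$, and $\W$ lies in the convex hull of $m+1$ distinct points of $\T$.
\item[c.] $\Theta(z,w)=B(z)\psi(w)$, with $B$ a finite Blaschke product and $\psi$ inner.
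\end{itemize}
In this case $\W=\W(S_B)$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Since $\W$ is a compact subset of $\D$, finitely many admissible arcs cover $\T$. So almost every slice is analytic across $\T$, and $\Theta$ has finite degree. Every supporting line meets $\W$, so every point of $\T$ is the midpoint of a contact arc. By Theorem \ref{thm:finite}, all Poncelet arcs are therefore contact arcs, and in particular admissible. Thus $\W$ lies in the convex hull of the solutions of $zB_0(z)=1$.

(b)$\Rightarrow$(c). The $m+1$ arcs between consecutive points are admissible, and their values $V_{\Theta_\tau}$ add up to $2\pi(m+1)$. So each value is $2\pi$ a.e. Theorem \ref{thm:finite}, \eqref{eq:rigid} and Lemma \ref{lem:den} show that $\Theta$ splits.

(c)$\Rightarrow$(a). The set $\W(S_B)$ is compact and convex, so Theorem \ref{thm:main}(a) gives $\W\subseteq\W(S_B)$. Lemma \ref{lem:dec}(a) gives $\psi\K_B\subseteq\Sc_2$, and hence the reverse inclusion.
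\end{proof}

In particular, when $\Theta$ does not split, not even one inscribed $(m+1)$-gon contains $\W$.

\section{Examples: Numerical Ranges That Are Neither Open Nor Closed}\label{sec:ex}

In this section $d=2$. Let $p_0$ and $g\neq0$ be polynomials of degree at most $m$, such that $p_0(0)=1$, $g(0)=0$, and $p_0$ has no zeros in $\overline\D$. For small $\epsilon>0$, put
\begin{equation}\label{eq:family}
p(z,w)=p_0(z)+\epsilon wg(z),\qquad \Theta(z,w)=\frac{z^mw\,\overline{p(1/\bar z,1/\bar w)}}{p(z,w)}.
\end{equation}
This is a nonsplit rational inner function of degree $(m,1)$ with no singularities on $\overline{\D}{}^2$. By Theorem \ref{thm:closed}, $\W$ is not closed. By Theorem \ref{thm:finite}, the contact arcs are the Poncelet arcs at whose endpoints $g/p_0$ takes equal values.

\begin{example}\label{ex:basic}
Consider \eqref{eq:example}, and let $\omega=e^{2\pi i/3}$. Here $p=1+\frac14(1+z+z^2)w$ and $B_0=z^2$, so the Poncelet arcs run from $\zeta$ to $\omega\zeta$. The identity $p(\zeta,\cdot)=p(\omega\zeta,\cdot)$ holds on $\T$ only for $\zeta=\omega$. So there is exactly one contact arc, and its line is $\re z=-\frac12$. With $\tau=e^{is}$, formula \eqref{eq:der} gives
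\[ D_{1,2}(\tau)=3+\tfrac34\cos s\mp\tfrac{\sqrt3}4\sin s,\qquad \lambda_I(\tau)=-\frac12-\frac{i\sin s}{2(4+\cos s)}. \]
The maximum of $\sin s/(4+\cos s)$ is $1/\sqrt{15}$. Therefore
\[ \W\cap\partial\W=\Big\{-\tfrac12+iy:\ |y|<\tfrac1{2\sqrt{15}}\Big\}, \]
and $\W$ is neither open nor closed. The denominator of $\Theta$ is irreducible, so irreducibility does not rescue the conjecture of \cite{BQT}.
\end{example}

\begin{example}\label{ex:prescribed}
Let $m\ge2$, let $\omega=e^{2\pi i/(m+1)}$, and choose any $\xi_1,\dots,\xi_{m-1}\in\T$. Since $\omega^k\ne1$ for $1\le k\le m$, there is a polynomial $g$ of degree $m$ with $g(0)=0$ and
\[ g(\omega z)-g(z)=z\prod_{j=1}^{m-1}(z-\xi_j). \]
Take $p_0=1$ in \eqref{eq:family}. The contact arcs are exactly the arcs from $\xi_j$ to $\omega\xi_j$. So the openness conjecture fails in every degree $m\ge2$, and $N(m)\ge m-1$. If some $\xi_j$ is repeated, then \eqref{eq:der} gives $D_1=D_2$ for the corresponding arc. In that case $\Lambda_I$ is a single point, the midpoint of the chord.
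\end{example}

\begin{example}
Let $\Theta$ and $I$ be as in Example \ref{ex:basic}, and put $b(z)=z\exp\frac{z+1}{z-1}$. Consider the inner function $z^{-1}b(z)\Theta(b(z),w)$. Every arc of $\T\setminus\{1\}$ that $b$ maps bijectively onto $I$ is a contact arc for it. So in infinite degree there can be infinitely many contact arcs, even when the variables do not separate.
\end{example}

\section{Counting the Contact Arcs}\label{sec:count}

The aim of this section is the following result.

\begin{theorem}\label{thm:count}
We have $N(m)\le\lceil(m-1)^2/2\rceil$, with equality for $m\le4$. Moreover, $N(m)\ge m-1$ and $N(m)\ge\frac32m\log_2m-O(m)$.
\end{theorem}

Theorem \ref{thm:finite} and \eqref{eq:rigid} give $N(1)=0$, so we assume $m\ge2$. Contact arcs will correspond to certain double points of a real rational plane curve. The upper bound refines the classical count of those double points. The lower bound uses the classical method of perturbing a reducible curve.

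\subsection{Reduction to the real line}
A \emph{pair of degree $k\ge2$} is $(f,r)=(P/Q,\,q/Q)$, where $P,Q,q$ are real polynomials of degree at most $k$, and $f$ has degree $k$ and maps the upper half-plane into itself. Then $f$ is an increasing $k$-fold covering of the circle $\Rh=\R\cup\{\infty\}$. Let $\phi(x)$ be the next point after $x$ at which $f$ takes the same value, so that $\phi^k$ is the identity. Put
\[ \delta_j(x)=r(x)-r(\phi^j(x)),\qquad 1\le j<k. \]
A \emph{crossing} is a point $x$ with $f(x)\ne\infty$ at which $\delta_1$ changes sign. Its \emph{span} is the closed arc of $\Rh$ from $x$ to $\phi(x)$.

We may precompose a pair with an automorphism of the half-plane, or replace $f$ by $af+b$ with $a>0$ and $b\in\R$. Small real perturbations of $P,Q,q$ again give pairs, and crossings persist under them.

Call a pair \emph{generic} if $r/f$ takes distinct values at the $k$ poles of $f$. Generic pairs are dense. For such a pair, each $\delta_j$ has a simple pole at every pole of $f$, and so
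\begin{equation}\label{eq:parity}
\text{the number of zeros at which $\delta_j$ changes sign is congruent to $k$ modulo $2$.}
\end{equation}

\begin{lemma}\label{lem:dict}
$N(m)$ is the supremum of the number of crossings of a generic pair of degree $m+1$.
\end{lemma}

\begin{proof}
Let $p_0$ be as in Section \ref{sec:ex}, let $B_0$ be the associated Blaschke product of degree $m$, and put $F_0=zB_0$. Fix a conformal map $\gamma$ of $\D$ onto the upper half-plane and a number $\alpha\in\T$. Define $f=P/Q$ by $f\circ\gamma=i(\alpha+F_0)/(\alpha-F_0)$. The rule $r\circ\gamma=R/(\alpha-F_0)$ is a linear bijection
\[ \{R=g/p_0:\deg g\le m+1\}\longrightarrow\{r=q/Q:\deg q\le m+1\} \]
of complex vector spaces. It carries $\operatorname{span}\{1,F_0\}$ onto $\operatorname{span}\{1,f\}$. On a Poncelet arc with $F_0(\zeta_1)\ne\alpha$, it turns the condition $R(\zeta_1)=R(\zeta_2)$ into $\delta_1(\gamma(\zeta_1))=0$.

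Suppose that a generic pair has $n$ crossings. After normalizing $f(\gamma(0))=i$, it arises in this way from some $p_0$, $\alpha$ and $R$. Genericity gives $R\notin\operatorname{span}\{1,F_0\}$. Subtracting an element of this span, we may assume $R=g/p_0$ with $g\neq0$, $\deg g\le m$ and $g(0)=0$. Then \eqref{eq:family} has at least $n$ contact arcs.

Conversely, take $n$ contact arcs of a nonsplit $\Theta$ of degree $m$, and put $p_0=p(\cdot,0)$. Choose $w$ so that $R=p(\cdot,w)/p_0$ is nonconstant. Its numerator has degree at most $m$, so $R\notin\operatorname{span}\{1,F_0\}$. Choose $\alpha$ different from the values of $F_0$ at the endpoints of the $n$ arcs. Taking the real or imaginary part of $q$, we obtain a pair with $r\notin\operatorname{span}\{1,f\}$ for which $\delta_1$ has $n$ zeros away from the poles of $f$.

Here $\delta_1\not\equiv0$. Otherwise $r$ would equal a constant $c$ on the $m+1$ roots of $P-vQ$, for a real $v\neq f(\infty)$, and $q-cQ$ would be a multiple of $P-vQ$.

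Now choose a pair $(f,r_1)$ whose $\delta_1$ vanishes at none of these $n$ points. This is possible because $1/(a-x)$, for $a$ a finite pole of $f$, is injective. Consider $(f,r+tr_1)$ for small real $t$. Each zero of odd order gives a crossing, and each zero of even order gives two crossings for one of the two signs of $t$. So one choice of sign gives at least $n$ crossings. A further perturbation makes the pair generic.
\end{proof}

\subsection{The upper bound}
Take a generic pair of degree $k=m+1$ with $n$ crossings, and move one pole of $f$ to $\infty$. For $v\in\C$, let $x_1,\dots,x_k$ be the roots of $P-vQ$. None of them is a zero of $Q$, so the symmetric expression
\[ E(v)=\prod_{i<j}\frac{r(x_i)-r(x_j)}{x_i-x_j} \]
is an entire function of $v$.

As $v\to\infty$, the $x_i$ tend to the distinct poles of $f$, and the $r(x_i)/v$ tend to distinct finite limits. A factor belonging to two finite poles is therefore comparable to $|v|$. The other factors are comparable to $1$, since the large root is comparable to $|v|$. Hence $E$ is a polynomial of degree $\binom m2$.

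For real $v$ the roots are simple. So at most $\binom m2$ unordered pairs of distinct real points have the same finite value of $f$ and the same value of $r$. In other words, $\delta_1,\dots,\delta_m$ have at most $m(m-1)$ zeros in total. Since $\delta_m\circ\phi=-\delta_1$, the functions $\delta_1$ and $\delta_m$ account for at least $2n$ of them.

If $m$ is even, then by \eqref{eq:parity} each of $\delta_2,\dots,\delta_{m-1}$ has a zero. Thus
\[ 2n\le m(m-1)-(m-2)=(m-1)^2+1. \]

If $m$ is odd, let $j$ be even with $2\le j\le m-1$. For $x$ not a pole of $f$, there are exactly $j$ poles between $x$ and $\phi^j(x)$. If $\delta_j$ changed sign only at the poles, then for all but finitely many $x$ the numbers $\delta_j(\phi^{ij}(x))$, $0\le i<k$, would be nonzero and of one sign. But their sum is zero. So by \eqref{eq:parity}, $\delta_j$ has at least two zeros. Thus
\[ 2n\le m(m-1)-(m-1)=(m-1)^2. \]

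By Lemma \ref{lem:dict}, $N(m)\le\lceil(m-1)^2/2\rceil$ in both cases.

\subsection{The lower bound}
Let $n(k)$ be the largest $n\ge0$ such that some pair of degree $k$ has $n$ crossings whose spans do not cover $\Rh$. By Lemma \ref{lem:dict}, $n(m+1)\le N(m)$.

\begin{lemma}\label{lem:double}
For $k\ge2$, we have $n(k+1)\ge n(k)$ and $n(2k+1)\ge2n(k)+3k-2$.
\end{lemma}

\begin{proof}
Take a pair with $n=n(k)$ such crossings. Choose an interval $[x_-,x_+]\subset\R$ that avoids their spans and the poles of $f$. Adding $\epsilon/(x_--x)$ to $f$, with $\epsilon>0$ small, proves the first inequality.

For the second, normalize $f(x_\pm)=\pm1$. After perturbing $q$, we may assume that $r'\neq0$ at the critical points of $f$, all of which are nonreal. Then $(Q,P,q)$ and $(Q',P',q')$ are linearly independent at every point of $\C$. We first construct a nearby pair that oscillates about $(f,r)$, and then glue the two pairs together.

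\emph{Step 1.} On triples of real polynomials of degree at most $k$, consider the linear map
\[ (\dot Q,\dot P,\dot q)\longmapsto G=\det\begin{pmatrix}Q&P&q\\Q'&P'&q'\\ \dot Q&\dot P&\dot q\end{pmatrix}. \]
Its values have degree at most $3k-2$. An element of its kernel equals $a(Q,P,q)+b(Q',P',q')$ with polynomials $a,b$, and then $b\,(QP'-PQ')=Q\dot P-P\dot Q$. Since $\infty$ is not a critical point of $f$, the polynomial $QP'-PQ'$ has degree $2k-2$. So $\deg b\le2$. If $b=0$, then $a$ is constant. The kernel therefore has dimension at most $4$, and the rank is at least $3k-1$. Hence every real polynomial of degree at most $3k-2$ is a value. Choose $G$ with $3k-2$ simple zeros in $(x_-,x_+)$.

Let $(f_t,r_t)$ be the pair given by $(Q,P,q)+t(\dot Q,\dot P,\dot q)$. On $[-1,1]$ put $\rho_t=r_t\circ f_t^{-1}$, using the branch with values near $[x_-,x_+]$. Differentiation gives
\[ \frac{\partial\rho_t}{\partial t}\Big|_{t=0}(f(x))=\frac{G(x)}{Q(x)^3f'(x)}. \]
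Fix a small $t\ne0$. Then $\rho_0-\rho_t$ has at least $3k-2$ sign changes in $(-1,1)$, and $(f_t,r_t)$ has $n$ crossings whose spans avoid $f_t^{-1}([-1,1])$ for this branch.

\emph{Step 2.} Obtain $(f_+,r_+)$ from $(f,r)$ by an automorphism of the half-plane that moves $x_+$ to $\infty$. Obtain $(f_-,r_-)$ from $(f_t,r_t)$ by moving $f_t^{-1}(-1)$ to $\infty$. Then $f_\pm(\infty)=\pm1$, and each of these pairs has $n$ crossings with bounded spans. For $v\in(-1,1)$, the chosen branches give a solution $\xi_+(v)$ of $f_+=v$ to the right of all poles of $f_+$, and a solution $\xi_-(v)$ of $f_-=v$ to the left of all poles of $f_-$. At these points $r_+=\rho_0(v)$ and $r_-=\rho_t(v)$.

Let $A$ be the affine function with $A(\pm1)=-r_\mp(\infty)$, and set
\[ f^\epsilon(x)=x+f_+\Big(\frac{x-1}\epsilon\Big)+f_-\Big(\frac{x+1}\epsilon\Big),\qquad
r^\epsilon(x)=A(x)+r_+\Big(\frac{x-1}\epsilon\Big)+r_-\Big(\frac{x+1}\epsilon\Big). \]
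For small $\epsilon>0$ this is a pair of degree $2k+1$. As $\epsilon\to0$, the differences
\[ f^\epsilon(\pm1+\epsilon\xi)-f_\pm(\xi)\quad\text{and}\quad r^\epsilon(\pm1+\epsilon\xi)-r_\pm(\xi) \]
tend to zero uniformly on compact subsets of $\C$. So the new pair has $2n$ crossings with spans near $1$ or $-1$.

For fixed $v\in(-1,1)$, the equation $f^\epsilon=v$ also has solutions $\pm1+\epsilon(\xi_\pm(v)+o(1))$. The only pole on the arc from the first to the second is $\infty$, so $\phi$ maps the first to the second. The corresponding value of $\delta_1$ tends to $\rho_0(v)-\rho_t(v)$. This yields $3k-2$ more crossings, whose spans contain $\infty$. None of the $2n+3k-2$ spans contains $0$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:count}}
The upper bound has been proved. Example \ref{ex:prescribed} gives $N(m)\ge m-1$, and hence equality for $m=2,3$. Lemma \ref{lem:double} gives $n(5)\ge4$. By \eqref{eq:parity}, a nearby generic pair of degree $5$ has an odd number of crossings, so $N(4)=5$.

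For large $m$, put $k_0=m+1$ and $k_j=\lfloor(k_{j-1}-1)/2\rfloor$. Then $k_j+2\ge(m+3)/2^j$. Let $J$ be the largest integer with $2^J\le(m+3)/4$, so that $k_J\ge2$. Applying Lemma \ref{lem:double} repeatedly, we obtain
\[ N(m)\ge\sum_{j=1}^J2^{j-1}(3k_j-2)\ge\tfrac32(m+3)J-8\cdot2^J=\tfrac32m\log_2m-O(m). \]
This completes the proof.\qed

\end{document}
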